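\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mug}{{\mathsf{I_g}}}
\newcommand{\snr}{{\mathsf{SNR}}}
\newcommand{\inr}{{\mathsf{INR}}}
\newcommand{\gap}{{\mathsf{gap}}}

\begin{document}

\title{On the Constant Gap for the Gaussian Interference Channel with Oblivious Receivers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver that does not know the codebook of an interfering user cannot decode that user's message. Dytso, Tuninetti and Devroye showed that the symmetric two-user Gaussian interference channel with one such \emph{oblivious} receiver nevertheless achieves the classical outer bound to within $\frac12\log(12\pi\eu)\approx 3.34$ bits per channel use per user. This paper gives a short proof of their theorem. The discrete part of each input is drawn from a \emph{random} constellation, which serves as the time-sharing variable. One application of Jensen's inequality then bounds each user's rate, and one formula gives the constellation sizes for every target rate pair. The proof uses only point-to-point coding, and needs no interference regimes, corner points or minimum distances. It yields the smaller gap $\frac12\log(16\eu)\approx 2.72$ bits, for arbitrary channel gains, even when both receivers are oblivious.
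\end{abstract}

\section{Introduction}
The best known coding schemes for interference channels ask each receiver to decode part of a message meant for someone else \cite{HK}. This requires the interferer's codebook, which may be unavailable when the two links belong to different systems. Nodes that lack a codebook, called \emph{oblivious}, were modeled in \cite{SSSK,SES}: to such a node the unknown codeword looks like a memoryless sequence.

Dytso, Tuninetti and Devroye \cite{DTD} studied the Gaussian Interference Channel with one Oblivious Receiver (G-IC-OR). Their main theorem \cite[Theorem 14]{DTD} states that, for symmetric gains, the outer bound of Etkin, Tse and Wang \cite{ETW} for the classical channel is achievable to within $\frac12\log(12\pi\eu)$ bits. They use a Han-Kobayashi scheme with a \emph{mixed input}, the sum of a Pulse Amplitude Modulation (PAM) symbol and a Gaussian, and evaluate it with the Ozarow-Wyner bound \cite{OW}. Four interference regimes are treated separately, and the gap is computed corner point by corner point. The asymmetric channel and the channel with two oblivious receivers were left open there. For the latter, the stated obstacle is the minimum distance of the sum of two constellations.

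Later work considered Treating Interference as Noise (TIN) at both receivers, which needs no interfering codebook. In \cite{FoF}, mixed inputs without time sharing were shown to give a constant gap in some regimes, and in others a $\log\log$ gap outside a small set of channel gains. That paper also notes that a much larger constant gap follows from the deterministic approximation of \cite{BT}. Qiu, Huang and Yuan \cite{QHY} obtained a constant gap for all gains with multi-layer PAM, TIN and time sharing. They design schemes for the corner points of the deterministic channel in a dozen subregimes, translate them to the Gaussian channel, and bound the resulting minimum distances.

Our observation is that the constellations need not be designed. If their points are independent Gaussians, then the average over the constellations of the usual Jensen bound on the output entropy can be computed exactly. It has four terms, according to whether two independent transmissions use the same point of each constellation.

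Several ingredients are borrowed. Mixed inputs, and the insight that their discrete part acts as a common message, are from \cite{DTD,FoF}. The power split follows \cite{ETW}. The Jensen bound was applied to a fixed constellation in \cite[Theorem 1]{ITA}, and averaging a pairwise quantity over an ensemble is the classical random coding method \cite{Gallager}. Our four terms correspond to the four decoding constraints in the form of the Han-Kobayashi scheme given in \cite{CMGE}; see \cite{BEK} for related entropy computations for long random codes. What we add is the use of such a random code of \emph{length one} as the input alphabet, together with the resulting proof.

Section~\ref{sec:model} gives the model. The argument then has three steps:
\begin{enumerate}
\item In Section~\ref{sec:inner}, Proposition~\ref{prop:tin} records the standard TIN inner bound.
\item In Section~\ref{sec:tool}, Theorem~\ref{thm:tool} evaluates it for random constellations of any size.
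\item In Section~\ref{sec:gap}, Theorem~\ref{thm:main} chooses the sizes and obtains the gap $\frac12\log(16\eu)$. Corollary~\ref{cor:sym} deduces the theorem of \cite{DTD}.
\end{enumerate}

\section{Channel Model}
\label{sec:model}

\subsection{Notation}
Logarithms are in base 2, $[x]^+:=\max(x,0)$, $[1:N]:=\{1,\dots,N\}$, and $\mug(x):=\frac12\log(1+x)$. The density of $\mathcal N(0,v)$ is $\varphi_v$. The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$, and a statement involving them is meant for both orders.

\subsection{The Gaussian Noise IC-OR}
The outputs are
\[
Y_i=h_{ii}X_i+h_{ij}X_j+Z_i,\qquad Z_i\sim\mathcal N(0,1),
\]
with real gains known to all nodes, noise independent of the inputs, and unit input power. Let $\snr_i:=h_{ii}^2$ and $\inr_i:=h_{ij}^2$. The channel is \emph{symmetric} if $\snr_1=\snr_2=\snr$ and $\inr_1=\inr_2=\inr$.

Codes are as in \cite[Section II]{DTD}. All nodes know a time-sharing sequence $Q^n$ over a finite alphabet. Transmitter $i$ maps a uniform message $W_i\in[1:2^{nR_i}]$ and a random, finite-valued codebook index $F_i$ to $X_i^n$. Receiver $i$ knows $F_i$. It is \emph{oblivious} if it does not know $F_j$, in which case the code must satisfy
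\begin{equation}
\mathbb P[X_j^n=x^n\mid Q^n=q^n]=\prod_{t=1}^n P_{X_j|Q}(x_t|q_t)
\label{eq:obl}
\end{equation}
for some $P_{X_j|Q}$, the probability being over $(W_j,F_j)$. In the G-IC-OR only receiver 2 is oblivious. A code for two oblivious receivers is in particular a code for the G-IC-OR.

The capacity region is the convex closure of the rate pairs attainable with vanishing average error probability. As with the i.i.d.\ Gaussian and PAM inputs of \cite{DTD}, the power constraint is understood in the random coding sense. Our codes have $\E[X_i^2]\le1$, and they meet the per-block constraint $\frac1n\sum_t X_{it}^2\le 1$ with probability tending to one.

\subsection{Channel Parameters}
Put $\delta_i:=1/(1+\inr_j)$, so that
\begin{equation}
\inr_i\,\delta_j\le 1,
\label{eq:split}
\end{equation}
and define
\begin{equation}
\begin{aligned}
a_i&:=\mug(\snr_i\delta_i), &\qquad b_i&:=\mug(\snr_i),\\
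c_i&:=\mug(\snr_i\delta_i+\inr_i), & d_i&:=\mug(\snr_i+\inr_i).
\end{aligned}
\label{eq:abcd}
\end{equation}

\section{Inner Bound}
\label{sec:inner}
The following bound is standard. We include the proof to confirm that it fits the oblivious model.

\begin{prop}
\label{prop:tin}
Let $Q$ be a random vector. Let $X_1,X_2$ be conditionally independent given $Q$, with conditional densities and with $\E[X_i^2]\le1$. Then every non-negative pair with $R_i\le I(X_i;Y_i|Q)$ lies in the capacity region, even if both receivers are oblivious.
\end{prop}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:tin}]
We first make the alphabets finite. Consider the four functions
\[
q\mapsto \E[X_i^2|Q=q],\qquad q\mapsto I(X_i;Y_i|Q=q),\qquad i=1,2.
\]
They are integrable, since $I(X_i;Y_i|Q=q)\le\mug(\snr_i\E[X_i^2|Q=q])$. The mean of an integrable random vector in $\mathbb R^4$ lies in the convex hull of its range. By Carath\'eodory's theorem, we may therefore replace the law of $Q$ by one with at most five atoms without changing the four means.

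Next, round each input toward zero onto the grid $2^{-k}\mathbb Z\cap[-k,k]$. This makes its power strictly less than one. Mutual information is lower semicontinuous under weak convergence, so for large $k$ the rounding costs an arbitrarily small rate.

Now draw $Q^n$ i.i.d., and let $F_i$ be a table of $2^{nR_i}$ codewords whose $t$-th symbols are drawn independently from $P_{X_i|Q}(\cdot|Q_t)$. Then \eqref{eq:obl} holds for both users, and the law of large numbers gives the per-block power constraint. Averaged over $(W_j,F_j)$, the channel from $(X_i,Q)$ to $Y_i$ is memoryless. By the point-to-point random coding theorem \cite{EGK}, receiver $i$ recovers $W_i$ from $(Y_i^n,Q^n,F_i)$ with vanishing error probability whenever $R_i<I(X_i;Y_i|Q)$. Taking the closure gives the claim.
\end{IEEEproof}

\section{Random Constellations: Main Tool}
\label{sec:tool}
Fix positive integers $N_1,N_2$. Take mutually independent random variables
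\begin{subequations}
\label{eq:input}
\begin{equation}
A_i(1),\dots,A_i(N_i)\sim\mathcal N(0,1-\delta_i),\qquad
K_i\sim\mathsf{Unif}([1:N_i]),\qquad
G_i\sim\mathcal N(0,\delta_i),
\end{equation}
and set
\begin{equation}
X_i:=A_i(K_i)+G_i,\qquad Q:=(A_1,A_2).
\end{equation}
\end{subequations}
Thus $Q$ lists the points of the two constellations. Given $Q$, the inputs are independent and have densities, and $\E[X_i^2]=1$. Hence Proposition~\ref{prop:tin} applies.

\begin{thm}
\label{thm:tool}
The inputs in \eqref{eq:input} satisfy $I(X_i;Y_i|Q)\ge-\log\Lambda_i-\frac12\log\eu$, where
\begin{equation}
\Lambda_i:=\frac{1}{N_i}\,2^{-a_i}+2^{-b_i}+\frac{N_j-1}{N_i}\,2^{-c_i}+(N_j-1)\,2^{-d_i}.
\label{eq:Lambda}
\end{equation}
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tool}]
Given $(X_i,K_j,Q)$, the output $Y_i$ is Gaussian with variance $1+\inr_i\delta_j$, which is at most $2$ by \eqref{eq:split}. Therefore
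\begin{equation}
h(Y_i|X_i,Q)\le H(K_j)+h(Y_i|X_i,K_j,Q)\le\log N_j+\tfrac12\log(4\pi\eu).
\label{eq:upper}
\end{equation}

It remains to bound $h(Y_i|Q)$ from below. Given $(K_1,K_2,Q)$, the output is Gaussian with mean and variance
\[
M:=h_{ii}A_i(K_i)+h_{ij}A_j(K_j),\qquad s:=1+\snr_i\delta_i+\inr_i\delta_j.
\]
Its density given $Q$ is thus $p_i(y|Q)=\E[\varphi_s(y-M)\mid Q]$. Let $(K_1',K_2')$ be an independent copy of $(K_1,K_2)$, and let $M'$ be the corresponding mean, formed with the \emph{same} constellations. Given the four indices, $M-M'\sim\mathcal N(0,2T)$, where
\[
T:=\snr_i(1-\delta_i)\,1_{\{K_i\ne K_i'\}}+\inr_i(1-\delta_j)\,1_{\{K_j\ne K_j'\}}.
\]
The four possibilities are:
\[
\begin{array}{c|c|l}
\text{event}&\text{probability}&\qquad s+T\\ \hline
K_i=K_i',\ K_j=K_j' & 1/(N_iN_j) & 1+\snr_i\delta_i+\inr_i\delta_j\ \ge 2^{2a_i}\\
K_i\ne K_i',\ K_j=K_j' & \le 1/N_j & 1+\snr_i+\inr_i\delta_j\ \ge 2^{2b_i}\\
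K_i=K_i',\ K_j\ne K_j' & (N_j-1)/(N_iN_j) & 1+\snr_i\delta_i+\inr_i\ =2^{2c_i}\\
K_i\ne K_i',\ K_j\ne K_j' & \le (N_j-1)/N_j & 1+\snr_i+\inr_i\ =2^{2d_i}
\end{array}
\]
Consequently
\begin{equation}
2^{-h(Y_i|Q)}
\stackrel{\rm a)}{\le}\E\!\int p_i(y|Q)^2\,dy
\stackrel{\rm b)}{=}\E\big[\varphi_{2s}(M-M')\big]
\stackrel{\rm c)}{=}\E\bigg[\frac1{\sqrt{4\pi(s+T)}}\bigg]
\stackrel{\rm d)}{\le}\frac{\Lambda_i}{N_j\sqrt{4\pi}}.
\label{eq:lower}
\end{equation}
Step a) is Jensen's inequality, $\E[\log p_i(Y_i|Q)]\le\log\E[p_i(Y_i|Q)]$. Step b) uses $\varphi_s*\varphi_s=\varphi_{2s}$ and the fact that $M,M'$ are i.i.d.\ given $Q$. Step c) averages over $Q$ with the indices fixed, which gives $\varphi_{2s+2T}(0)$. Step d) is read from the table.

Thus $h(Y_i|Q)\ge\log N_j+\frac12\log(4\pi)-\log\Lambda_i$. Subtracting \eqref{eq:upper} proves the theorem.
\end{IEEEproof}

\section{Finite SNR Performance}
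\label{sec:gap}
Let $\mathcal R$ be the set of non-negative pairs $(R_1,R_2)$ such that, for both orders of $i,j$,
\begin{subequations}
\label{eq:R}
\begin{align}
R_i&\le b_i,\label{eq:Ra}\\
R_1+R_2&\le d_i+a_j,\label{eq:Rb}\\
R_1+R_2&\le c_1+c_2,\label{eq:Rc}\\
2R_i+R_j&\le d_i+a_i+c_j.\label{eq:Rd}
\end{align}
\end{subequations}
This is the familiar outer bound for the Gaussian interference channel with full codebook knowledge \cite{ETW}, \cite[Chapter 6]{EGK}. Our proof uses only the inequalities themselves.

\begin{thm}
\label{thm:main}
Let $\gap:=\frac12\log(16\eu)\approx2.72$. For all channel gains and all $(R_1,R_2)\in\mathcal R$, the pair
\[
\big([R_1-\gap]^+,\ [R_2-\gap]^+\big)
\]
lies in the capacity region of the G-IC-OR. The same holds when both receivers are oblivious.
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Use the inputs in \eqref{eq:input} with
\begin{equation}
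N_i:=\lceil 2^{r_i}\rceil,\qquad r_i:=\max\{R_i-a_i,\ R_1+R_2-c_i-a_j\}.
\label{eq:N}
\end{equation}
Whatever the sign of $r_i$, we have $N_i\ge1$ and $N_i-1<2^{r_i}\le N_i$. Hence
\begin{equation}
2^{R_i}\Lambda_i\le 2^{R_i-a_i-r_i}+2^{R_i-b_i}+2^{R_i+r_j-c_i-r_i}+2^{R_i+r_j-d_i}.
\label{eq:four}
\end{equation}
None of the four exponents is positive. For the first this follows from \eqref{eq:N}, and for the second from \eqref{eq:Ra}. For the third, \eqref{eq:Rc} gives
\[
R_i+r_j-c_i=\max\{R_1+R_2-c_i-a_j,\ R_i-a_i+(R_1+R_2-c_1-c_2)\}\le r_i.
\]
For the fourth, \eqref{eq:Rb} and \eqref{eq:Rd} give
\[
R_i+r_j=\max\{R_1+R_2-a_j,\ 2R_i+R_j-a_i-c_j\}\le d_i.
\]
So $\Lambda_i\le4\cdot2^{-R_i}$, and Theorem~\ref{thm:tool} yields
\[
I(X_i;Y_i|Q)\ge R_i-2-\tfrac12\log\eu=R_i-\gap.
\]
Since mutual information is non-negative, Proposition~\ref{prop:tin} completes the proof.
\end{IEEEproof}

We can now recover \cite[Theorem 14]{DTD}, with a smaller constant.

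\begin{cor}
\label{cor:sym}
For the symmetric G-IC-OR, let $\kappa:=[\mug(\snr)-\mug(\inr)]^+$. The region
\begin{align*}
R_i&\le\mug(\snr),\\
R_1+R_2&\le\kappa+\mug(\snr+\inr),\\
R_1+R_2&\le2\,\mug\Big(\inr+\frac{\snr}{1+\inr}\Big),\\
2R_i+R_j&\le\kappa+\mug(\snr+\inr)+\mug\Big(\inr+\frac{\snr}{1+\inr}\Big)
\end{align*}
is achievable to within $\frac12\log(16\eu)<\frac12\log(12\pi\eu)$ bits per channel use per user.
\end{cor}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:sym}]
These are the inequalities \eqref{eq:R} with $\kappa$ in place of $a_1=a_2=\mug\big(\frac{\snr}{1+\inr}\big)$. Since $\frac{1+\snr}{1+\inr}\le1+\frac{\snr}{1+\inr}$, we have $\kappa\le a_1$. The region is therefore contained in $\mathcal R$, and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

A constant gap disappears on dividing by $\mug(\snr)$ and letting $\snr\to\infty$. Hence the G-IC-OR also has the generalized degrees of freedom region of the classical channel, which is \cite[Theorem 13]{DTD}.

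\begin{rem}
Revealing $Q$ does not reveal a codebook. After the reduction in Proposition~\ref{prop:tin}, $Q$ selects one of at most five pairs of input distributions, all fixed before the block length is chosen. An oblivious receiver knows these distributions, just as it knows the PAM alphabet in \cite{DTD}.
\end{rem}

\begin{rem}
Although the results above do not require it, time sharing can be removed at a cost of two more bits. With the sizes in \eqref{eq:N}, let $U_i(q)$ be $\int p_i(y|q)^2dy$ divided by its mean over $Q$, and let $P_i(q):=\E[X_i^2|Q=q]$. These four non-negative functions have mean one, so some $q$ has $U_1+U_2+P_1+P_2\le4$.

Fix this $q$ and divide both inputs by $\sqrt t$, where $t:=\max(1,P_1,P_2)$. The power constraints now hold, and the scaling is equivalent to raising the noise variance to $t$. The added noise does not decrease $h(Y_i)$, and it raises the bound \eqref{eq:upper} by $\frac12\log\frac{1+t}{2}$. Therefore
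\[
I(X_i;Y_i)\ge R_i-\gap-\log\Big(U_i\sqrt{(1+t)/2}\Big).
\]
If $t=1$, the argument of the logarithm is at most $4$. If $t>1$, then $U_i\le4-t$ and the argument is at most $(4-t)(3+t)/4\le3$. So TIN without time sharing achieves $\mathcal R$ to within $\frac12\log(256\eu)\approx4.72$ bits for all gains, with no exceptional set.
\end{rem}

\section{Conclusion}
We reproved the constant gap theorem for the Gaussian interference channel with an oblivious receiver from the entropy estimate \eqref{eq:lower} and the choice of sizes \eqref{eq:N}. The argument treats all gains and all rate pairs at once, allows both receivers to be oblivious, and lowers the uniform gap from $3.34$ to $2.72$ bits.

Our constellations are obtained by averaging, whereas those of \cite{DTD,QHY} are explicit. The case analysis of \cite{DTD} also gives smaller gaps in some individual regimes. It would be interesting to find explicit constellations that admit an equally short analysis in all regimes.

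\end{document}
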